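\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\title{\bf Existence and sharp uniqueness theorems for McKean--Vlasov stochastic equations with a law-dependent diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak existence is proved for McKean--Vlasov equations with a Borel non-degenerate diffusion, a drift with an $L_{d+1}$ singularity and an arbitrary initial law. Weak uniqueness is proved for a drift of linear growth and a bounded diffusion kernel $\sigma(t,x,y)$ that is merely uniformly continuous in $x$, provided that the initial law has full information dimension on the set where $\sigma$ is discontinuous in $y$. In particular, no regularity in $y$ is needed if the initial law has a density. The condition on the initial law is shown to be necessary as well.
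\end{abstract}

\section{Introduction}
We study the equation in $\R^d$
\begin{equation}\label{e1}
dX_t=B[t,X_t,\mu_t]\,dt+\Sigma[t,X_t,\mu_t]\,dW_t,\qquad X_0=x_0,
\end{equation}
in which $\mu_t$ is the law of $X_t$ and
\begin{equation}\label{e2}
B[t,x,\mu]=\int b(t,x,y)\,\mu(dy),\qquad \Sigma[t,x,\mu]=\int\sigma(t,x,y)\,\mu(dy).
\end{equation}
The kernels $b$ and $\sigma$ are Borel, $\sigma$ is a $d\times d_1$ matrix, and $W$ is a $d_1$-dimensional Wiener process independent of $x_0$. Throughout, the diffusion is non-degenerate: for some $\nu>0$,
\begin{equation}\label{nd}
\Sigma\Sigma^*[t,x,\mu]\ge\nu I\quad\text{for all }t,x,\mu .
\end{equation}

Mishura and Veretennikov \cite{MV} proved weak existence for kernels of linear growth in $x$ when $\E|x_0|^4<\infty$. They proved uniqueness when, in addition, $x_0$ has a Gaussian moment and $\sigma$ is bounded, uniformly continuous in $x$ and \emph{independent of $y$}.

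Existence for locally bounded Borel kernels was studied further in \cite{MS,Zhang}. Drifts in $L_q(L_p)$ with $d/p+2/q<1$, which for $p=q$ means $p>d+2$, were treated by R\"ockner and Zhang \cite{RZ} and by Zhao \cite{Zhao}, with a diffusion continuous in $x$. For It\^o equations with a Borel diffusion the optimal exponent is $d+1$ \cite{GM,Kr21}. Theorem \ref{T1} reaches this exponent for (\ref{e1}) and needs no moments of $x_0$.

Uniqueness is well understood when $\sigma$ does not depend on $y$, since Girsanov's theorem then applies; see \cite{Jou,La,MV,RZ}. For a law-dependent diffusion, Chaudru de Raynal and Frikha \cite{CF} and Zhao \cite{Zhao} proved uniqueness under H\"older conditions in both $x$ and $y$. Huang, Ren and Wang \cite{HRW} allowed a general concave modulus in the measure variable; see also \cite{Huang}. On the other hand, Zhao \cite{Zhao} showed by an example that uniqueness may fail for a non-degenerate diffusion that is only Lipschitz in total variation. To our knowledge, the known uniqueness results for such diffusions require more than continuity in $x$, and none allows a kernel that is only Borel in $y$.

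Our main results, Theorems \ref{T2} and \ref{T3}, settle the question under the Stroock--Varadhan condition of uniform continuity in $x$. Let $\Gamma\subset\R^d$ be a Borel set, on which $\sigma$ is allowed to be discontinuous in $y$. Then uniqueness holds for all such kernels \emph{if and only if} either $\mu_0(\Gamma)=0$, or the initial law $\mu_0$ conditioned on $\Gamma$ has upper information dimension $d$. Thus a uniformly continuous $\sigma$ gives uniqueness for every initial law, and an absolutely continuous initial law gives uniqueness with no regularity in $y$. The drift is Borel and of linear growth, and a second moment replaces the Gaussian one.

For a merely continuous diffusion matrix the transition probabilities may be singular at fixed times \cite{FK}, so we cannot use the parametrix method of \cite{CF,Zhao}. We show instead that the marginals, measured in total variation, depend on the diffusion matrix in a Lipschitz way in $L_4(dt)$. The Lipschitz constant need not be small on short intervals, but it is small at the scales where the law is nearly translation invariant. An iteration over scales, in the spirit of Nagumo's criterion for ordinary differential equations, then gives uniqueness.

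Two ideas are borrowed from analysis. The first is that positive solutions of the forward equation are Muckenhoupt weights. It is due to Fabes and Stroock \cite{FS} and Escauriaza \cite{Esc}, and \cite{DEK} contains a close relative of Steps 1--2 of our Lemma \ref{Lw}. The second is the analytic conjugation argument of Coifman, Rochberg and Weiss \cite{CRW}.

Section \ref{S2} treats weak existence, and Section \ref{S3} treats weak and strong uniqueness. The Appendix states the estimates that we quote and proves a lemma on dimension. We write $\|\cdot\|_{TV}$ for the total variation norm, $B_R$ for the ball $\{|x|<R\}$, and $a:\nabla^2u=a^{ij}D_{ij}u$. Constants $C$ change from line to line.

\section{Weak existence}\label{S2}
\subsection{Main result}
A weak solution is a pair $(X,W)$ on a filtered probability space, with $X$ continuous and adapted and $W$ a Wiener process for the filtration, such that (\ref{e1}) holds with $\mu_t=\mathcal L(X_t)$. We put $B=0$ wherever the integral in (\ref{e2}) does not converge absolutely.

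\begin{theorem}\label{T1}
Let $\mu_0$ be any probability law. Assume (\ref{nd}) and
\[
\|\sigma(t,x,y)\|\le C(1+|x|),\qquad |b(t,x,y)|\le C(1+|x|)+h(t,x,y),
\]
where $h\ge0$ is Borel, $\|h(t,\cdot,y)\|_{L_{d+1}(\R^d)}\le H(t)$ for all $t,y$, and $H\in L_{d+1}(0,T)$ for every $T$. Then (\ref{e1}) has a weak solution with initial law $\mu_0$.
\end{theorem}

\begin{remark}
The case $h=0$, $\E|x_0|^4<\infty$ is \cite[Theorem 1]{MV}. Kernels $h(t,x-y)$ with $h\in L_{d+1}$ are included. For $d\ge2$ the exponent $d+1$ cannot be lowered even for It\^o equations \cite[Example 2.1]{Kr21}.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}
\step1 We use Carath\'eodory's delayed approximations. Let $\theta=1/n$, and let $B_n$ be given by (\ref{e2}) with the kernel $b\,\1(|b|\le n)$. Put $X^n_t=x_0$ for $t\le0$ and $\mu^n_t=\mathcal L(X^n_t)$. On successive intervals of length $\theta$ define
\[
X^n_t=x_0+\int_0^t\1(s>\theta)B_n[s,X^n_{s-\theta},\mu^n_{s-\theta}]\,ds+\int_0^t\Sigma[s,X^n_{s-\theta},\mu^n_{s-\theta}]\,dW_s .
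\]
For a kernel $k$ write $k^{(n)}(t,x)=\int|k(t+\theta,x,y)|\,\mu^n_t(dy)$. Fix $T$. By Minkowski's inequality, $h^{(n)}$ is bounded in $L_{d+1}((0,T)\times\R^d)$ uniformly in $n$.

For $R\ge1$ let $\tau_R=\inf\{t\ge0:|X^n_t|\ge R\}$ and $\tau=T\wedge\tau_R$. Let $q<\infty$ be the expected variation of the drift term on $[0,\tau]$. By Lemma \ref{LK},
\[
q\le CR+\E\int_0^\tau h^{(n)}(t,X^n_t)\,dt\le CR+C(R+q)^{d/(d+1)}.
\]
Hence $q\le CR$, and Lemma \ref{LK} gives, uniformly in $n$,
\begin{equation}\label{kr}
\E\int_0^\tau f(t,X^n_t)\,dt\le CR^{d/(d+1)}\|f\|_{L_{d+1}},\qquad f\ge0 .
\end{equation}

\step2 Fix $c\in(d/(d+1),1)$. Stop $X^n$ at $\tau$ or when $\int_0^th^{(n)}(s,X^n_s)ds$ reaches $R^c$, whichever comes first. On the event $|x_0|\le R^c$, Doob's and Gronwall's inequalities bound the second moment of the supremum of the stopped process by $CR^{2c}$. With (\ref{kr}) this yields
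\begin{equation}\label{ne}
\sup_n\P(\tau_R\le T)\le\P(|x_0|>R^c)+CR^{d/(d+1)-c}+CR^{2c-2}\to0,\quad R\to\infty .
\end{equation}

\step3 Let $k_j\to0$ almost everywhere, with $|k_j|\le C(1+|x|)+h$. We claim that, for each $R$,
\begin{equation}\label{ui}
\lim_{j\to\infty}\sup_n\E\int_0^\tau k_j^{(n)}(t,X^n_t)\,dt=0 .
\end{equation}
The functions $g_j(t,y)=\int_{B_R}|k_j(t,x,y)|^{d+1}dx$ tend to zero almost everywhere. They are bounded by the locally integrable function $G(t)=C_R(1+H(t))^{d+1}$. By (\ref{kr}) and Jensen's inequality, the $(d+1)$-th power of the expectation in (\ref{ui}) is at most $C_R\,\E\int_0^Tg_j(t+\theta,X^n_t)dt$. For any $M$ and $R'$, the last expectation does not exceed
\[
\int_0^{T+1}G\,\1(G>M)\,dt+MT\,\P(\tau_{R'}\le T)+C_{R'}\|g_j\wedge M\|_{L_{d+1}((0,T+1)\times B_{R'})}.
\]
Letting $j$, $R'$ and $M$ tend to infinity in this order proves (\ref{ui}).

\step4 Apply (\ref{ui}) to $b\,\1(|b|>j)$. It shows that on $[0,\tau]$ the process $X^n$ is the sum of an It\^o process with bounded coefficients and a term whose expected variation is small uniformly in $n$. In view of (\ref{ne}), the laws of $X^n$ are tight. By Skorokhod's representation we may assume, along a subsequence, that $X^n\to X$ locally uniformly a.s. Put $\mu_t=\mathcal L(X_t)$. By Fatou's lemma $X$ satisfies (\ref{kr}), first for continuous and then for Borel $f$. So (\ref{ui}) holds for $X$ too, with $\theta=0$.

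We claim that
\[
\int_\theta^T\big|B_n[s,X^n_{s-\theta},\mu^n_{s-\theta}]-B[s,X_s,\mu_s]\big|\,ds\to0
\]
in probability, and likewise for $\Sigma$. This is clear for a bounded continuous kernel. In general we first truncate the kernel, and then approximate the truncation boundedly and almost everywhere by continuous kernels. By (\ref{ne}) and (\ref{ui}), both operations cause errors that are small in probability, uniformly in large $n$.

Since $\Sigma$ is locally bounded, the brackets of the martingale parts converge as well. A limit of continuous local martingales is a local martingale. Therefore $X_t-X_0-\int_0^tB[s,X_s,\mu_s]ds$ is a continuous local martingale with bracket $\int_0^t\Sigma\Sigma^*[s,X_s,\mu_s]ds$. By \cite[Theorem II.7.1$'$]{IW} it equals $\int_0^t\Sigma[s,X_s,\mu_s]dW_s$ for a $d_1$-dimensional Wiener process on an extension of the space. \qed

\section{Weak and strong uniqueness}\label{S3}
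\subsection{Main results}
Fix $\kappa\in\{0,1\}$ and put $\jb x=1+\kappa|x|$. We use the following assumption.

\medskip\noindent{\bf(U)} The kernel $\sigma$ is bounded and satisfies (\ref{nd}), and
\[
\|\sigma(t,x,y)-\sigma(t,x',y)\|\le\omega(|x-x'|),\qquad |b(t,x,y)|\le C\jb x,\qquad \E\jb{x_0}^2<\infty,
\]
where $\omega(0+)=0$.

\medskip\noindent Thus no moment is required if $b$ is bounded.

\begin{definition}
A point $z$ is a \emph{continuity point} of $\sigma$ if
\[
\lim_{y\to z}\sup_{t,x}\|\sigma(t,x,y)-\sigma(t,x,z)\|=0 .
\]
The \emph{upper information dimension} of the law $\pi$ of a random vector $\xi$ is
\[
\overline{\dim}\,\pi=\limsup_{n\to\infty}\frac{\mathrm{Ent}(\lfloor2^n\xi\rfloor\mid\lfloor\xi\rfloor)}{n\log2}\in[0,d],
\]
where $\mathrm{Ent}(\cdot\mid\cdot)$ is the conditional Shannon entropy and integer parts are taken coordinatewise.
\end{definition}

This is R\'enyi's upper dimension \cite{Re} whenever $\lfloor\xi\rfloor$ has finite entropy. It equals $d$ for every absolutely continuous law, by Lemma \ref{Ld}(a) and martingale convergence.

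\begin{theorem}\label{T2}
Assume (U), and let every point outside a Borel set $\Gamma$ be a continuity point of $\sigma$. Suppose that
\begin{equation}\label{dim}
\mu_0(\Gamma)=0\qquad\text{or}\qquad\overline{\dim}\,\mu_0(\,\cdot\mid\Gamma)=d .
\end{equation}
Then (\ref{e1}) has a weak solution, and its law is unique.
\end{theorem}

The choice $\Gamma=\emptyset$ allows any initial law and contains \cite[Theorem 2]{MV}. The choice $\Gamma=\R^d$ imposes nothing on $\sigma$ in the variable $y$.

\begin{theorem}\label{T3}
Let $\mu_0$ be a law and $\Gamma$ a Borel set for which (\ref{dim}) fails. Then there is a bounded kernel $\sigma(t,y)$ with $d_1=2d$, satisfying (\ref{nd}), such that every point outside $\Gamma$ is a continuity point and (\ref{e1}) with $b=0$ has two strong solutions with different laws.
\end{theorem}

Example \ref{Ex} below shows that uniform continuity in $x$ cannot be dropped either, even for $d=1$ and a Gaussian initial law.

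\begin{remark}
We do not know whether the second moment in (U) can be lowered when $\kappa=1$. Theorem \ref{T2} does not cover the locally unbounded drifts that \cite{HRW,Zhao} allow for a more regular $\sigma$.
\end{remark}

The proof of Theorem \ref{T2} rests on two propositions about linear equations. Let $a_1(t,x)$ and $a_2(t,x)$ be Borel symmetric matrices with $\nu I\le a_i\le\nu^{-1}I$ and modulus of continuity $\omega$ in $x$. Let $b(t,x)$ be Borel with $|b|\le C\jb x$. The martingale problem for $a_i:\nabla^2+b\cdot\nabla$ is well posed \cite[Chapters 7, 10]{SV}; denote its transition function by $P^i_{s,t}$. Put
\[
\Lambda_{s,t}=P^1_{s,t}-P^2_{s,t},\qquad\alpha(t)=\sup_x\|a_1(t,x)-a_2(t,x)\| .
\]
For a function of time, $\|\cdot\|_{s,t}$ is its norm in $L_4(s,t)$. For a measure-valued function it is the $L_4(s,t)$ norm of the total variation. We fix $T$ and take $0\le s<t\le T$, $r=\sqrt{t-s}$ and $z\in\R^d$. The constants below depend on the coefficients only through the stated bounds.

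\begin{proposition}\label{P1}
We have
\begin{equation}\label{p1a}
\|\delta_z\Lambda_{s,\cdot}\|_{s,t}\le C(1+r^2\jb z^2)\,\|\alpha\|_{s,t}.
\end{equation}
Moreover, there is $r_0>0$ such that, if $r\jb z\le r_0$, then
\begin{equation}\label{p1b}
\big\|(1+|y-z|/r)\,\delta_z\Lambda_{s,\cdot}(dy)\big\|_{s,t}\le C\|\alpha\|_{s,t}.
\end{equation}
\end{proposition}

\begin{proposition}\label{P2}
Suppose also that, for a bounded Borel function $m$ of time,
\begin{equation}\label{mod}
\alpha\le Cm,\qquad\|(a_1-a_2)(\cdot,x)-(a_1-a_2)(\cdot,x')\|\le\omega(|x-x'|)\,m .
\end{equation}
For every $\eta>0$ there are $r_1>0$ and a compactly supported probability density $\varphi$ with the following property. If $r\jb z\le r_1$ and $\pi$ has the density $r^{-d}\varphi((\cdot-z)/r)$, then $\|\pi\Lambda_{s,\cdot}\|_{s,t}\le\eta\|m\|_{s,t}$.
\end{proposition}

\subsection{A weighted estimate}
Both propositions are proved in the variables $((t'-s)/r^2,(x-z)/r)$, in which the time interval is $[0,1]$ and $z=0$. We may take $\omega$ subadditive. With $V(x)=1+|x|$, the rescaled coefficients satisfy
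\begin{equation}\label{norm}
\|a_i(t,x)-a_i(t,x')\|\le\eps V(x-x'),\qquad|b(t,x)|\le\beta+\eps|x|,
\end{equation}
where $\beta=Cr\jb z$ and $\eps\to0$ as $r\to0$.

We may also assume that the coefficients are defined on $\R^{d+1}$ and are bounded together with all their derivatives, as long as our constants do not depend on this smoothness. Indeed, truncating $b$ and mollifying preserves (\ref{mod}) and (\ref{norm}) up to a factor $2$, with $\alpha$ and $m$ replaced by their mollifications. The laws converge weakly, by Krylov's estimate and weak uniqueness, and weighted total variation is lower semicontinuous.

From now on $p=4/3$. Let $\varphi_R$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2/R^2})$. Let $Y$ denote the driftless diffusion with generator $a_2:\nabla^2$.

\begin{lemma}\label{Lw}
For every $N\ge1$ there are $R\ge N$ and $\eps_0>0$ such that the following holds if $\eps\le\eps_0$. Let $\rho(t,\cdot)$ be the density of $Y_t$ when $Y_{t_0}$ has the density $\varphi_R$, and let $\Pi=(t_0,t_0+4)\times\R^d$. If $|\theta|\le N$, $\varphi_R^{\theta/p}u\in W^{1,2}_p(\Pi)$ and $u(t_0+4,\cdot)=0$, then
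\[
\int_\Pi\|\nabla^2u\|^p\rho^\theta\le C\int_\Pi|\partial_tu+a_1:\nabla^2u|^p\rho^\theta .
\]
The constant $C$ depends only on $d$ and $\nu$, and not on $N$.
\end{lemma}

\begin{proof}
{\bf 1.} Let $t_0=0$, $w=\rho/\varphi_R$ and $\eps'=\eps+1/R$. The forward equation gives
\[
\partial_tw=D_{ij}(a_2^{ij}w)+D_j(c^jw)+c^0w,\qquad w(0,\cdot)=1,
\]
with smooth $c^j,c^0$ bounded by $C/R$. By the maximum principle, $w$ and $1/w$ are bounded on $\Pi$, with bounds that depend on the smoothness. Put $w=1$ for $t<0$. For any point $\bar x$ and $\bar a(t)=a_2(t,\bar x)$ we have, for $t<4$,
\begin{equation}\label{fr}
\partial_tw-\bar a:\nabla^2w=D_{ij}g^{ij}+D_jg^j+g^0,\qquad|g|\le C\eps'V(x-\bar x)\,w .
\end{equation}
If $e$ solves an equation of this form with zero initial data on a time interval of length at most $4$, the Fourier transform in $x$ gives
\begin{equation}\label{l2}
\|e\|_{L_2}\le C\|g\|_{L_2}.
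\end{equation}

A box of size $r$ with vertex $(\bar t,\bar x)$ is the set $(\bar t-r^2,\bar t)\times(\bar x+(-r/2,r/2)^d)$. Write $|f|_Q$ for the root mean square of $f$ over a box $Q$. Let $\Theta<\infty$ be the supremum of $|w-1|_Q$ over the unit boxes in $\{t<4\}$. Represent $w-1$ by Duhamel's formula for (\ref{fr}). Use (\ref{l2}) for the part of $g$ within distance $d+1$ of $\bar x$, and Gaussian decay for the rest. This gives $\Theta\le C\eps'(1+\Theta)$, so $\Theta\le C\eps'$ for small $\eps'$.

Call $Q$ $\vartheta$-flat if $|w-c|_Q\le\vartheta c$ for some constant $c>0$. Let $Q\subset\{t<4\}$ be $\vartheta$-flat and of size at most $1$, where $\vartheta\ge\eps'$ is small. Solve (\ref{fr}) with $g\1_Q$ in place of $g$ and zero data at the bottom of $Q$, and call the solution $e$. Then $|e|_Q\le C\eps'c$. The function $h=w-e$ solves $\partial_th=\bar a:\nabla^2h$ in $Q$, and $|h-c|_Q\le C\vartheta c$.

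Let $Q'$ be the box with the same vertex and $K$ times smaller size, and let $c'=h(\bar t,\bar x)$. Interior estimates give $|c'-c|\le C\vartheta c\le c/2$ and $|h-c'|\le C\vartheta c/K$ on $Q'$. Hence
\[
|w-c'|_{Q'}\le C\big(\vartheta/K+K^{(d+2)/2}\eps'\big)c' .
\]
Choose $K$ large, and then $\vartheta=C_1\eps'$ with $C_1$ large. Then unit boxes are $\vartheta$-flat, and $Q'$ is $\vartheta$-flat whenever $Q$ is. By induction, all boxes of size at most $1$ in $\{t<4\}$ are $C\eps'$-flat. Larger boxes are so too, with $c=1$. Extend $w$ evenly across $t=4$. Then every box in $\R^{d+1}$ is $C\eps'$-flat.

\step2 We repeat the John--Nirenberg argument. Let $w_Q$ be the mean of $w$ over $Q$. The mean of $|w/w_Q-1|$ over any box $Q$ is at most $\vartheta'=C\eps'$. Consider the maximal dyadic sub-boxes $Q'$ on which the mean of this function exceeds $2\vartheta'$. They occupy at most half of $Q$ and satisfy $|w_{Q'}/w_Q-1|\le2^{d+3}\vartheta'$. Outside them, $|w/w_Q-1|\le2\vartheta'$. Iterating, we find that $|\log(w/w_Q)|\le Cn\eps'$ outside a fraction $2^{-n}$ of $Q$.

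So if $N\eps'$ is small enough, the mean of $(w/w_Q)^\theta$ over $Q$ is bounded by an absolute constant for $|\theta|\le3N$. Consequently $[w^\theta]_{A_p}\le C(d)$ for $|\theta|\le N$.

\step3 Let $v=\varphi_R^{\theta/p}u$. Then $\varphi_R^{\theta/p}(\partial_t+a_1:\nabla^2)u$ equals $(\partial_t+a_1:\nabla^2)v$ plus lower order terms in $v$. Their coefficients are bounded by $C(d,\nu)$, because $|\theta|\le R$. For the same reason, $\varphi_R^{\theta/p}\|\nabla^2u\|\le C(\|\nabla^2v\|+|\nabla v|+|v|)$. It remains to apply Lemma \ref{LP}(c) with the weight $w^\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
\step1 Assume (\ref{norm}) with $\eps$ small, and write $C_\beta$ for constants of the form $Ce^{C\beta^2}$. Take $f\in C_0^\infty((0,1)\times\R^d)$ and put
\[
F(t)=\sup_x\frac{|f(t,x)|}{V(x)},\qquad h_v(t,x)=\1(t<v)\,P^1_{t,v}f(v,\cdot)(x),\qquad u=\int_0^1h_v\,dv .
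\]
Then $\partial_tu+a_1:\nabla^2u+b\cdot\nabla u=-f$, and $u=0$ for $t\ge1$. For an initial law $\pi$, It\^o's formula and Girsanov's theorem give
\begin{equation}\label{du}
\int_0^1\!\!\int f(t,y)\,\pi\Lambda_{0,t}(dy)\,dt=\E\,Z\int_0^1\big((a_1-a_2):\nabla^2u\big)(t,Y_t)\,dt .
\end{equation}
Here $Y_0$ has the law $\pi$, and $Z$ is the density that adds the drift $b$ to $Y$ on $[0,1]$. In this proof $\pi=\delta_0$. Since $\sup_{t\le1}|Y_t|$ has Gaussian tails and $\eps$ is small, $\E Z^4\le C_\beta$.

\step2 For $t\ge0$ we have $|h_v(t,x)|\le C_\beta F(v)V(x)$. Apply Lemma \ref{LP}(b) at $(t,x)$ with the radius $\min\{\sqrt{v-t},\,1/((1+\beta)V(x))\}$, and integrate in $v$. We get
\begin{equation}\label{gr}
|\nabla u(t,x)|\le C_\beta V(x)^2F_1(t),\qquad F_1(t)=\int_{t\wedge1}^1\frac{F(v)\,dv}{\sqrt{v-t}} .
\end{equation}
Next apply that lemma at $(0,0)$ with the radius $\sqrt v/(1+\beta)$, and use the bound on $|h_v|$ outside the corresponding cylinder. This gives
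\[
|h_v(t,x)-h_v(0,0)|\le C_\beta F(v)\min\big\{V(x),(|x|+\sqrt t)/\sqrt v\big\}.
\]
Therefore, for $0<t\le3/2$,
\begin{equation}\label{os}
|u(t,x)-u(0,0)|\le C_\beta\,t\,F_2(t)\,V(x/\sqrt t),
\end{equation}
where
\[
F_2(t)=\frac1t\int_0^tF(v)\,dv+\frac1{\sqrt t}\int_t^\infty\frac{F(v)}{\sqrt v}\,dv .
\]
Since $1<p<2$, Young's and Hardy's inequalities give $\|F_1\|_{L_p}+\|F_2\|_{L_p}\le C\|F\|_{L_p}$.

\step3 Let $\tau=2^{-k}$, $k\ge1$. Rescale parabolically so that $\tau$ becomes $1$; this preserves the condition on $a_i$ in (\ref{norm}). Take $\rho$ from Lemma \ref{Lw} with $N=1$ and $t_0=-1$. Its moments are bounded.

For $t\in[1,2]$ and $g\ge0$, apply Harnack's inequality, Lemma \ref{LP}(a), to the function $(t',x)\mapsto\E(g(Y_t)\mid Y_{t'}=x)$. It shows that the law of $Y_t$, for $Y_0=0$, is at most $C\rho(t,x)\,dx$.

Now apply Lemma \ref{Lw} with $\theta=1$ to $\zeta(t)(u-u(0,0))$, where $\zeta\in C_0^\infty(1/2,3)$ equals $1$ on $[1,2]$. Before rescaling, (\ref{gr}) gives $|\partial_tu+a_1:\nabla^2u|\le C_\beta V^3(F+F_1)$. Using also (\ref{os}) and scaling back, we obtain
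\[
\E\int_\tau^{2\tau}\|\nabla^2u(t,Y_t)\|^pdt\le C_\beta\int_{\tau/2}^{3\tau}(F+F_1+F_2)^pdt .
\]
Summing over $k$ gives $\E\int_0^1\|\nabla^2u(t,Y_t)\|^pdt\le C_\beta\|F\|_{L_p}^p$.

By H\"older's inequality, (\ref{du}) is at most $C_\beta\|\alpha\|_{0,1}\|F\|_{L_p}$. By duality, $\|V\,\delta_0\Lambda_{0,\cdot}\|_{0,1}\le C_\beta\|\alpha\|_{0,1}$. In the original variables this proves (\ref{p1b}). It also shows that
\begin{equation}\label{ex}
\|\delta_z\Lambda_{s,\cdot}\|_{s,t}\le Ce^{Cr^2\jb z^2}\|\alpha\|_{s,t}\qquad\text{for all $z$, if }r\le r_0 .
\end{equation}

\step4 To prove (\ref{p1a}), take a small $\ell_0>0$ and put $n=\lceil r^2\jb z^2/\ell_0\rceil$, $\ell=r^2/n$ and $t_k=s+k\ell$. Let $X^k$ start at $(s,z)$, with drift $b$ and with the matrix $a_2$ before $t_k$ and $a_1$ afterwards. Let $d_k(v)$ be the total variation distance between the laws of $X^k_v$ and $X^{k+1}_v$.

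We have $\jb{X^k_{t_k}}\le C(\jb z+M^*)$, where $M^*$ is the supremum of the martingale part and has Gaussian tails. Since $\ell\jb z^2\le\ell_0$, it follows that $\E\exp(2C\ell\jb{X^k_{t_k}}^2)\le C$ if $\ell_0$ is small. Thus (\ref{ex}) gives $\|d_k\|_{t_k,t_{k+2}}\le C\|\alpha\|_{t_k,t_{k+1}}$.

The function $d_k$ vanishes before $t_k$ and does not increase after $t_{k+1}$. Hence $\|d_k\|_{s,t}\le Cn^{1/4}\|\alpha\|_{t_k,t_{k+1}}$. Summing over $k<n$ and using H\"older's inequality, we get $\|\delta_z\Lambda_{s,\cdot}\|_{s,t}\le Cn\|\alpha\|_{s,t}$. \qed

\subsection{Proof of Proposition \ref{P2}}
\step1 After rescaling we may assume (\ref{norm}) with $\beta\le\eps$, and also
\[
\|(a_1-a_2)(t,x)-(a_1-a_2)(t,0)\|\le\eps V(x)m(t).
\]
Here $\eps$ is as small as we please. Fix $N\ge3$, and take $R$ and $\rho$ from Lemma \ref{Lw} with $t_0=0$. Let $\|\cdot\|_\rho$ be the norm in $L_p((0,1)\times\R^d,\rho)$.

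For $g\in C_0^\infty((0,1)\times\R^d)$ put $\mathcal Tg=\nabla^2v$, where $\partial_tv+a_1:\nabla^2v=-g$ and $v=0$ for $t\ge1$. The function $v$ and its derivatives decay in $x$ faster than any exponential. Consider the entire function
\[
\Psi(\zeta)=\rho^{-\zeta}\,\mathcal T(\rho^\zeta g),\qquad\zeta\in\mathbb C .
\]
Lemma \ref{Lw} with $\theta=1-p\operatorname{Re}\zeta$ gives $\|\Psi(\zeta)\|_\rho\le C\|g\|_\rho$ for $|\zeta|\le N/2$. By the Schwarz lemma, $\|\Psi(1)-\Psi(0)\|_\rho\le CN^{-1}\|g\|_\rho$.

For each $t$ we have $\int\Psi(1)\rho\,dx=\int\mathcal T(\rho g)\,dx=0$, because the last integrand is a Hessian. Since $\rho(t,\cdot)$ is a probability density, we conclude that
\begin{equation}\label{cm}
\|\mathcal Tg\|_\rho\le C\|g\|_\rho,\qquad\Big\|\int(\mathcal Tg)\,\rho\,dx\Big\|_{L_p(0,1)}\le\frac CN\|g\|_\rho .
\end{equation}
By density, $\mathcal T$ and (\ref{cm}) extend to all $g$ with $\|g\|_\rho<\infty$.

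\step2 Take $f$ and $u$ as in the preceding proof, but now let $F(t)=\sup_x|f(t,x)|$; the bound (\ref{gr}) remains valid. By Lemma \ref{Lw}, $\nabla^2u=\mathcal Tg$ with $g=f+b\cdot\nabla u$. By (\ref{gr}), $\|g\|_\rho\le(1+C_R\eps)\|F\|_{L_p}\le2\|F\|_{L_p}$ for small $\eps$.

Let $\varphi=c\,\varphi_R\1(|x|\le M)$, where $c$ normalizes the mass. For $\pi=\varphi\,dx$, formula (\ref{du}) holds with $Y_0$ distributed as $\varphi_R$ and with $Z'=c\,\1(|Y_0|\le M)Z$ in place of $Z$. Choosing $M$ large and then $\eps$ small, we get
\[
(\E|Z'-1|^4)^{1/4}+\eps\sup_{t\le1}(\E V(Y_t)^4)^{1/4}\le1/N .
\]
Replace $Z'(a_1-a_2)(t,Y_t)$ by $(a_1-a_2)(t,0)$ in (\ref{du}). By H\"older's inequality the error is at most $CN^{-1}\|m\|_{0,1}\|\mathcal Tg\|_\rho$. What remains is
\[
\int_0^1(a_1-a_2)(t,0):\Big(\int(\mathcal Tg)\,\rho\,dx\Big)dt .
\]
By (\ref{cm}), the whole of (\ref{du}) is at most $CN^{-1}\|m\|_{0,1}\|F\|_{L_p}$, with $C$ independent of $N$. Taking $N\ge C/\eta$ and using duality completes the proof. \qed

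\subsection{Proof of Theorem \ref{T2}}
Existence follows from Theorem \ref{T1}. To measure how far a measure is from translation invariance at the scale $r$, put
\[
\Delta(\pi,r)=\sup\Big\{\Big|\int\big(g(x+y)-g(x)\big)\pi(dx)\Big|:\ |y|\le r,\ |g|\le1,\ \operatorname{Lip}g\le1/r\Big\}.
\]

\step1 Let $\mu^1$ and $\mu^2$ be the marginal flows of two solutions, and fix $T$. Put
\[
m(t)=\|\mu^1_t-\mu^2_t\|_{TV},\qquad a_i=\tfrac12\Sigma\Sigma^*[t,x,\mu^i_t],\qquad b_i=B[t,x,\mu^i_t].
\]
By (U), these matrices satisfy the assumptions of both propositions, after changing $\nu$ and $\omega$ by constant factors. Also $|b_1-b_2|\le C\jb x\,m$. Define $P^i$ and $\Lambda$ with the common drift $b_1$, and put $\psi(t)=\|\alpha\|_{0,t}$.

We have $\mu^1_t=\mu_0P^1_{0,t}$. Girsanov's theorem and Pinsker's inequality give
\begin{equation}\label{pi}
\|\mu_0P^2_{0,t}-\mu^2_t\|_{TV}\le C\Big(\int_0^tm^2\,dv\Big)^{1/2}.
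\end{equation}
Together with (\ref{p1a}) this yields $\|m\|_{0,t}^4\le C\psi(t)^4+C\int_0^t\|m\|_{0,v}^4\,dv$. By Gronwall's inequality,
\begin{equation}\label{mp}
\|m\|_{0,t}\le C\psi(t).
\end{equation}
So it suffices to prove that $\psi=0$. Then both solutions solve the same well-posed linear martingale problem.

For a measure $\pi$ let $S_\pi(t)=\sup_x\|\int\sigma(t,x,y)\,\pi\Lambda_{0,t}(dy)\|$. By (\ref{pi}), $\alpha(t)\le CS_{\mu_0}(t)+C(\int_0^tm^2dv)^{1/2}$. Using (\ref{mp}), we get for $0\le t'<t\le T$
\begin{equation}\label{ba}
\psi(t)\le C\|S_{\mu_0}\|_{0,t}+C\psi(t')+C(t-t')^{1/4}\psi(t).
\end{equation}

\step2 Let $0\le\pi\le\mu_0$ and $\pi_s=\pi P^2_{0,s}$. We claim that for all $\lambda,\eta\in(0,1)$ there is $\eps>0$ with the following property. If $t=s+r^2\le T$, $t'=s+\lambda r^2$, $r\le\eps$ and $\Delta(\pi_s,r)\le\eps$, then
\begin{equation}\label{one}
\|S_\pi\|_{0,t}\le C\|\pi\Lambda_{0,\cdot}\|_{0,t}\le C\psi(t')+C\eta\,\psi(t),
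\end{equation}
where $C$ does not depend on $\lambda$ or $\eta$.

Let $Q$ be the transition function with drift $b_1$ and with the matrix $a_2$ before $t'$ and $a_1$ afterwards. By (\ref{p1a}), $\|\pi(P^1_{0,\cdot}-Q_{0,\cdot})\|_{0,t}\le C\psi(t')$. The remaining difference $\pi(Q_{0,v}-P^2_{0,v})$ vanishes for $v\le t'$.

Take $\varphi$ and $r_1$ from Proposition \ref{P2}, with $\operatorname{supp}\varphi\subset B_M$, $M\ge1$, and let $r\le1/M$. Let $\tilde\pi$ be the convolution of $\pi_s$ with $r^{-d}\varphi(\cdot/r)$, and put $e=(\pi_s-\tilde\pi)P^2_{s,t'}$. For $v\ge t'$,
\[
\pi(Q_{0,v}-P^2_{0,v})=\tilde\pi(Q_{s,v}-P^2_{s,v})+e\Lambda_{t',v}.
\]
The measure $\tilde\pi$ is a mixture, over $z$ with law $\pi_s$, of the measures in Proposition \ref{P2}. Use that proposition when $r\jb z\le r_1$, and (\ref{p1a}) otherwise. The integrals of $\jb z^2$ against $\pi_s$, $\tilde\pi$ and $|e|$ are bounded. So, by (\ref{mp}), the first term has norm at most $C(\eta+r^2/r_1^2)\psi(t)$. By (\ref{p1a}), the second has norm at most $C(\|e\|_{TV}+r^2)\psi(t)$.

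It remains to bound $e$. Let $g$ be continuous with $|g|\le1$, and let $h=P^2_{s,t'}g$. Lemma \ref{LP}(b) and approximation give $|\nabla h|\le C(1/(r\sqrt\lambda)+\jb x)$. Take a smooth cutoff $\chi$ equal to $1$ on $B_1$ and supported in $B_2$. Then $h(x)\chi(\kappa rx)$ has Lipschitz constant at most $C/(r\sqrt\lambda)$. By Chebyshev's inequality, the rest of $h$ contributes at most $Cr^2$. A shift of length at most $Mr$ is a sum of $\lceil M\rceil$ shifts of length at most $r$. Therefore
\[
\|e\|_{TV}\le CM\lambda^{-1/2}\Delta(\pi_s,r)+Cr^2,
\]
and (\ref{one}) follows for small $\eps$.

\step3 Take $\pi=\mu_0$, and let $X$ be the diffusion with marginals $\pi_s$. Let $\ell=Lr^2\le s$. Freezing the diffusion matrix at the point $X_{s-\ell}$, we write
\[
X_s=X_{s-\ell}+\xi+\xi'.
\]
Given the past, $\xi$ is Gaussian with covariance at least $2\nu\ell I$. By uniform continuity, $\E|\xi'|=o(\sqrt\ell)$ as $\ell\to0$, uniformly in $s\le T$. Hence
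\[
\Delta(\pi_s,r)\le Cr/\sqrt\ell+2\,\E|\xi'|/r\le C/\sqrt L+\sqrt L\,o(1),\qquad r\to0 .
\]
Combine (\ref{ba}) with (\ref{one}) for $\lambda=1/2$ and a small $\eta$. We find $L$ and $r_2>0$ such that
\[
\psi(s+r^2)\le C\psi(s+r^2/2)\qquad\text{if }r\le r_2\text{ and }Lr^2\le s\le T-r^2 .
\]
Iterating this bound has two consequences. First, if $\psi(t)=0$ for some $t>0$, then $\psi=0$ on $[0,T]$. Second, taking $s=Lr^2$, for each $\lambda\in(0,1)$ there is $C_\lambda\ge1$ such that
\begin{equation}\label{bad}
\psi(t)\le C_\lambda\psi(\lambda t)\qquad\text{for all small }t .
\end{equation}

\step4 Let $\mu'$ and $\mu''$ be the restrictions of $\mu_0$ to $\R^d\setminus\Gamma$ and to $\Gamma$. Let $o_z(\varrho)$ be the supremum over $t,x$ of the oscillation of $\sigma(t,x,\cdot)$ on $z+B_\varrho$. For $r=\sqrt t$,
\[
\|\sigma(v,x,y)-\sigma(v,x,z)\|\le\big(o_z(\sqrt r)+C\sqrt r\big)(1+|y-z|/r).
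\]
The measure $\delta_z\Lambda_{0,v}$ has total mass zero. So (\ref{p1b}) gives $\|S_{\delta_z}\|_{0,t}\le C(o_z(\sqrt r)+\sqrt r)\psi(t)$ when $r\jb z\le r_0$. For all $z$, (\ref{p1a}) gives $\|S_{\delta_z}\|_{0,t}\le C\jb z^2\psi(t)$. By dominated convergence,
\[
\|S_{\mu'}\|_{0,t}\le o(1)\,\psi(t),\qquad t\to0 .
\]
If $\mu''=0$, then (\ref{ba}) with $t'=0$ shows that $\psi(t)=0$ for small $t$, and we are done.

Otherwise use $S_{\mu_0}\le S_{\mu'}+S_{\mu''}$ in (\ref{ba}), and apply (\ref{one}) with $\pi=\mu''$, $s=0$ and a small $\eta$. We obtain a constant $C_*\ge1$, \emph{independent of $\lambda$}, and for each $\lambda$ a number $\eps>0$, such that
\begin{equation}\label{good}
\psi(t)\le C_*\psi(\lambda t)\qquad\text{if }\sqrt t\le\eps\text{ and }\Delta(\mu'',\sqrt t)\le\eps .
\end{equation}

\step5 Choose $\lambda=4^{-j}$ with $C_*\lambda^{1/4}\le1/2$. By (\ref{dim}) and Lemma \ref{Ld}(a),(b), there is a sequence $N\to\infty$ along which all but $o(N)$ of the integers $n\le N$ satisfy $\Delta(\mu'',2^{-jn})\le\eps$. Use (\ref{good}) at $t=\lambda^n$ for these $n$, and (\ref{bad}) for the others. Since $\alpha$ is bounded, $\psi(t)\le Ct^{1/4}$. So, for a large fixed $n_0$,
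\[
\psi(\lambda^{n_0})\le C_*^N\,C_\lambda^{o(N)}\,\psi(\lambda^N)\le C\,2^{-N}C_\lambda^{o(N)}\to0 .
\]
By Step 3, $\psi=0$ on $[0,T]$, and $T$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{T3}}
\step1 We use the notation of Lemma \ref{Ld}. Since (\ref{dim}) fails, $\underline v(\mu_0|_\Gamma)>0$. For $F\subset\Gamma$ we have $v_n(\mu_0|_\Gamma)\le v_n(\mu_0|_F)+2\mu_0(\Gamma\setminus F)$. So there is a closed set $F\subset\Gamma$ such that $\pi=\mu_0|_F$ has $\underline v(\pi)>0$.

Put $U_t=t\,\partial_t(\pi*\gamma_t)$ and $q(t)=\|U_t\|_{L_1}\le C$. Summing Lemma \ref{Ld}(c) over $n$, with $\theta$ small, shows that $\int_t^1q(v)\,dv/v$ grows at least like a positive multiple of $\log(1/t)$. Since $q$ is bounded, there is $c>0$ such that
\begin{equation}\label{ld}
\int_t^1\1(q(v)\ge c)\,\frac{dv}v\ge c\log\frac1t-C,\qquad0<t\le1 .
\end{equation}

\step2 Define, for $t>0$,
\[
f(t,y)=\big(1-t^{-1/4}\operatorname{dist}(y,F)\big)_+\,\frac{U_t(y)}{\pi*\gamma_t(y)+|U_t(y)|}.
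\]
This function is continuous and $|f|\le1$. Without the first factor, the Cauchy--Schwarz inequality would give $\int fU_t\,dy\ge q^2/(1+q)$. That factor changes the integral by $O(t^{1/4})$, because $\pi$ is carried by $F$. Also $\int f\,t\,\partial_t((\mu_0-\pi)*\gamma_t)\,dy\to0$ as $t\to0$, by dominated convergence, because every point outside $F$ has positive distance from $F$.

Put $\rho_t=\mu_0*\gamma_t$. We conclude that there are $c_1>0$ and $t_1\in(0,1)$ such that
\[
\int f(t,y)\,t\,\partial_t\rho_t(y)\,dy\ge c_1\qquad\text{on }E=\{0<t\le t_1:\ q(t)\ge c\}.
\]

\step3 For a small $\eps>0$ let
\[
\ell(t)=\eps\exp\Big(-\frac1c\int_t^\infty\1_E(v)\frac{dv}v\Big),\qquad\ell'(t)=\1_E(t)\frac{\ell(t)}{ct}.
\]
By (\ref{ld}), $\ell(t)\le C\eps t$. Since $\|\partial_t^2\rho_t\|_{L_1}\le C/t^2$, for $t\in E$ and small $\eps$ we have
\[
J(t):=\int f(t,y)\big(\rho_{t+\ell(t)}-\rho_t\big)(y)\,dy\ge c_1\frac{\ell(t)}t-C\frac{\ell(t)^2}{t^2}\ge\frac{c_1\ell(t)}{2t}>0 .
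\]
Hence $k=(\sqrt{1+2\ell'}-1)/J$ is bounded on $E$. Put
\[
\varsigma(t,y)=1+k(t)\Big(f(t,y)-\int f(t,\cdot)\rho_t\Big)\ \text{ for }t\in E,\qquad\varsigma(t,y)=1\ \text{ otherwise},
\]
and let $\sigma=2^{-1/2}(I,\ \varsigma I)$. This kernel is bounded and satisfies (\ref{nd}). Every $z\notin F$ is a continuity point, since $f(t,\cdot)$ vanishes near $z$ for small $t$ and $f$ is continuous for $t>0$.

Write $W=(W',W'')$ with $d$-dimensional components, and put
\[
X^1_t=x_0+\frac{W'_t+W''_t}{\sqrt2},\qquad X^2_t=x_0+\frac1{\sqrt2}\Big(W'_t+\int_0^t\sqrt{1+2\ell'(v)}\,dW''_v\Big).
\]
Their densities are $\rho_t$ and $\rho_{t+\ell(t)}$. The integrals of $\varsigma(t,\cdot)$ against these densities are $1$ and $\sqrt{1+2\ell'(t)}$. So both processes solve (\ref{e1}). Their laws differ because $J>0$ on $E$. \qed

\begin{example}\label{Ex}
Let $d=1$ and $b=0$, and let $\rho_t$ be the $N(0,1+t)$ density. Take $0\ne\chi\in C_0^\infty(\R)$ and put $w=t^3\chi(x)\cos(x/t)$. Then $w_t=O(t)$ and $w_{xx}=-t\chi\cos(x/t)+O(t^2)$. For $t\le t_1$, with $t_1$ small, $\tilde\rho=\rho+w_{xx}$ is a positive probability density with $\tilde\rho_0=\rho_0$, and
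\[
\partial_t\tilde\rho=\tfrac12(A\tilde\rho)_{xx},\qquad A=(\rho+2w_t)/\tilde\rho=1+O(t).
\]
Let $G_t=\{x:w_{xx}(t,x)>0\}$. Then $J(t)=\int_{G_t}(\tilde\rho_t-\rho_t)\,dx\ge ct$. So the function
\[
\varsigma(t,x,y)=1+\frac{\sqrt{2A(t,x)-1}-1}{J(t)}\Big(\1_{G_t}(y)-\int_{G_t}\rho_t\Big),\qquad0<t\le t_1,
\]
is bounded. Put $\varsigma=1$ at other times, and $\sigma=2^{-1/2}(1,\varsigma)$.

One solution of (\ref{e1}) has the marginals $\rho_t$. By the superposition principle \cite{Fig}, another has the marginals $\tilde\rho_t$ for $t\le t_1$. Here $\sigma$ is smooth in $x$ for each $(t,y)$, but not uniformly so. Every linearized equation is weakly unique, since $d=1$.
\end{example}

\subsection{Strong uniqueness}
\begin{theorem}\label{T4}
Under the assumptions of Theorem \ref{T2}, let $d_1=d$ and let $\sigma$ be Lipschitz in $x$ uniformly in $(t,y)$. Then (\ref{e1}) has a strong solution, and pathwise uniqueness holds.
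\end{theorem}

\begin{proof}
By Theorem \ref{T2}, all solutions have the same flow $(\mu_t)$. So they solve one It\^o equation with a non-degenerate Lipschitz diffusion and a Borel drift of linear growth. That equation is pathwise unique, by \cite{Ver} and localization. By the Yamada--Watanabe theorem its solution is strong.
\end{proof}

This contains \cite[Theorem 3]{MV}, where $\sigma$ does not depend on $y$.

\section{Appendix}
The first two lemmas are quoted from the literature.

\begin{lemma}[Krylov {\cite[Lemma 5.1]{Kr86}, \cite[Lemma 4.1]{Kr21}}]\label{LK}
Let $dZ_t=b_tdt+\sigma_tdW_t$ be an It\^o process in $\R^d$ with $\sigma_t\sigma_t^*\ge\nu I$, and let $\tau$ be a stopping time. Then, for Borel $f\ge0$,
\[
\E\int_0^\tau f(t,Z_t)\,dt\le C(d,\nu)\Big(\E\int_0^\tau\|\sigma_t\|^2dt+\Big(\E\int_0^\tau|b_t|\,dt\Big)^2\Big)^{\frac d{2d+2}}\|f\|_{L_{d+1}(\R^{d+1})}.
\]
\end{lemma}

\begin{lemma}\label{LP}
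Let $a(t,x)$ be symmetric with $\nu I\le a\le\nu^{-1}I$, and let all coefficients be smooth. The constants $C$ and $\eps_*>0$ below depend only on $d$ and $\nu$, and in (c) also on $p$ and $K$.

(a) If $h\ge0$ solves $\partial_th+a:\nabla^2h=0$ in $(-2,1)\times\R^d$, then $h(0,0)\le Ch(-1,x)$ for $|x|\le1$.

(b) Let $\partial_th+a:\nabla^2h+b\cdot\nabla h=0$ in $Q=[t,t+\varrho^2)\times(x+B_\varrho)$. Suppose that in $Q$ we have $\varrho|b|\le1$ and the oscillation of $a$ in the space variable is at most $\eps_*$. Then
\[
|h(t',x')-h(t,x)|\le C\varrho^{-1}\big(|x'-x|+\sqrt{t'-t}\big)\sup_Q|h|,\qquad(t',x')\in Q .
\]

(c) Let $1<p<\infty$ and $|b|,|c|\le K$, and let the oscillation of $a(t,\cdot)$ on unit balls be at most $\eps_*$. Let $w$ be a parabolic Muckenhoupt weight on $\R^{d+1}$ with $[w]_{A_p}\le K$, and with $w$ and $1/w$ bounded. If $\Pi=(0,4)\times\R^d$, $v\in W^{1,2}_p(\Pi)$ and $v(4,\cdot)=0$, then
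\[
\int_\Pi\big(|v|+|\nabla v|+\|\nabla^2v\|\big)^pw\le C\int_\Pi|\partial_tv+a:\nabla^2v+b\cdot\nabla v+cv|^pw .
\]
\end{lemma}

Part (a) is the Krylov--Safonov inequality \cite{KS}. Part (b) is the interior $W^{1,2}_q$ estimate with $q>d+2$, combined with the parabolic embedding theorem \cite{Kr08}. Part (c) is \cite[Theorem 6.3]{DK}, which is stated on $\R^{d+1}$ with an extra term $-\lambda v$ for large $\lambda$. To get the form above, multiply $v$ by $e^{\lambda t}$, extend it by zero for $t>4$, and extend it by the solution of the homogeneous equation for $t<0$.

\medskip
Now let $\pi$ be a measure of mass at most $1$. Let $E_n\pi$ be obtained by spreading the mass of each dyadic cube of side $2^{-n}$ uniformly over that cube. Put
\[
v_n(\pi)=\|E_{n+1}\pi-E_n\pi\|_{TV},\qquad\underline v(\pi)=\liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}v_n(\pi).
\]
Let $\gamma_t$ be the $N(0,tI)$ density, and let $q(t)=t\|\partial_t(\pi*\gamma_t)\|_{L_1}$.

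\begin{lemma}\label{Ld}
(a) A probability law $\pi$ has $\overline{\dim}\,\pi=d$ if and only if $\underline v(\pi)=0$.

(b) For $n\ge k\ge1$, we have $\Delta(\pi,2^{-n})\le C2^{-k}+2\sum_{|i-n|\le k}v_i(\pi)$.

(c) For $0<\theta<1$ and $r=2^{-n}$, we have $v_n(\pi)\le C\theta^{1/4}+C\int_{\theta r^2}^{r^2/\theta}q(t)\,dt/t$.
\end{lemma}

\begin{proof}
(a) Let $e_n$ be the relative entropy of $E_{n+1}\pi$ with respect to $E_n\pi$. By the chain rule,
\[
\sum_{n<N}e_n=Nd\log2-\mathrm{Ent}(\lfloor2^N\xi\rfloor\mid\lfloor\xi\rfloor).
\]
Pinsker's inequality gives $v_n^2\le2e_n$. The relative density is at most $2^d$, so $e_n\le2^dv_n$. Hence the Ces\`aro means of $e_n$ and of $v_n$ tend to zero along the same subsequences.

(b) In the definition of $\Delta$, replacing $\pi$ by $E_{n+k}\pi$ costs at most $C2^{-k}$, by the Lipschitz bound. Replacing this measure by $E_{n-k}\pi$ costs at most twice the stated sum. Finally, a shift of length at most $2^{-n}$ changes $E_{n-k}\pi$ by at most $C2^{-k}$ in total variation.

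(c) We may assume that $\pi$ is the law of a random vector $\xi$. We have $v_n=\int\chi\,d\pi$ for a function $\chi$ with $|\chi|\le2$ that is constant on dyadic cubes of side $r/2$ and has mean zero on dyadic cubes of side $r$. Put $\rho'=\pi*\gamma_{\theta r^2}$, $\rho''=\pi*\gamma_{r^2/\theta}$ and $I=\|\rho'-\rho''\|_{L_1}$. Then $I$ is at most the integral in (c). By Poincar\'e's inequality,
\[
\Big|\int\chi\rho'\Big|\le2I+Cr\|\nabla\rho''\|_{L_1}\le2I+C\sqrt\theta .
\]
Let $Z$ be a standard Gaussian vector independent of $\xi$, and let $\xi'=\xi+\sqrt\theta\,rZ$. If $\chi(\xi)\ne\chi(\xi')$, then either $|Z|>\theta^{-1/4}$, or $\xi'$ lies within $\theta^{1/4}r$ of a face of a cube of side $r/2$. The latter set has $\rho''$-measure at most $C\theta^{1/4}$, and hence $\rho'$-measure at most $I+C\theta^{1/4}$. Thus $|\int\chi\,d\pi-\int\chi\rho'|\le C(I+\theta^{1/4})$.
\end{proof}

\end{document}
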